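\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, hmargin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Hitchin-Kobayashi for transversely holomorphic foliations]{The Hitchin-Kobayashi correspondence for arbitrary transversely holomorphic foliations}
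\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hitchin-Kobayashi correspondence for every transverse holomorphic vector bundle over every transversely holomorphic foliation of a compact manifold. The foliation need not be Riemannian, taut or oriented, and the bundle need not carry a basic metric. The equation combines the Hermitian-Einstein equation across the leaves with the harmonic metric equation along them. For Riemannian foliations, taut or not, we deduce that a basic Hermitian-Einstein metric exists if and only if the bundle is polystable and has bounded leafwise holonomy. For transversely Gauduchon flows, including Sasakian manifolds, boundedness for a stable bundle reduces to the vanishing of one real number. An example shows that in general it cannot be weakened even to linear growth.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the Hitchin-Kobayashi correspondence to all transversely holomorphic foliations of compact manifolds. Our starting point is the theorem of Baraglia and Hekmati \cite[Theorem 1.3]{bh}, according to which a transverse holomorphic vector bundle $E$ has a basic Hermitian-Einstein metric exactly when it is polystable. Their theorem has three hypotheses:
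\begin{itemize}
\item[(a)] the foliation is Riemannian, with a holonomy invariant transverse Hermitian metric $\omega$;
\item[(b)] the foliation is taut and the manifold is oriented;
\item[(c)] $E$ is already known to admit a basic Hermitian metric.
\end{itemize}
All three enter the definition of the degree as well as the proof. The quasi-regular Sasakian case is due to Biswas and Schumacher \cite{bs}. There are versions for Higgs bundles by Wu and Zhang \cite{wz} and, on Sasakian manifolds, by Biswas and Kasuya \cite{bk1}, and Hada \cite{hada} has studied the dependence of stability on the Reeb field. These works concern bundles with a basic metric over Riemannian foliations. The recent preprint of Gomes, Kasuya and Ono \cite{gko} treats equivariant and basic bundles in the framework of bundle-like metrics. We have seen only an excerpt of it, and so cannot exclude an overlap with our statements about Riemannian foliations.

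We remove (a), (b) and (c) together by allowing metrics which are not basic. Let $X$ be a compact connected manifold with a transversely holomorphic foliation $\cF$.

\begin{definition}
A {\em compatible Laplacian} is a real second order operator $L$ on functions on $X$, with smooth coefficients and positive definite symbol, which annihilates all local basic holomorphic functions.
\end{definition}

Compatible Laplacians always exist, and they play the role of the polarisation. Given $L$, any Hermitian metric $h$ on $E$ has a {\em mean curvature} $K_h\in\Gamma(\End E)$, characterised by the identity
\begin{equation}\label{bochner}
L|v|^2=|D'v|^2-h(K_hv,v)
\end{equation}
for local basic holomorphic sections $v$. Here $D'$ is the analogue of the $(1,0)$-part of the Chern connection (see Section \ref{sec:geom}). There is a unique smooth probability density $\nu$ with $L^*\nu=0$, and we put $\deg(E)=\int_X\tr K_h\,d\nu$. The degree of a subsheaf is that of its determinant. Slopes $\mu$, stability, semistability and polystability then have their usual meaning. We call $h$ an {\em $L$-Einstein metric} if $K_h=\gamma\,\Id$ for a constant $\gamma$, which is necessarily $\mu(E)$. Our main theorem is the following.

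\begin{theorem}[The general correspondence]\label{thmA}
Let $\cF$ be a transversely holomorphic foliation of a compact connected manifold, $L$ a compatible Laplacian and $E$ a transverse holomorphic vector bundle.
\begin{itemize}
\item[(i)] $E$ admits an $L$-Einstein metric if and only if it is polystable. The metric is unique up to basic holomorphic automorphisms of $E$, and up to a constant factor if $E$ is stable.
\item[(ii)] $E$ is semistable if and only if $\inf_h\sup_X|K_h-\mu(E)\Id|_h=0$.
\end{itemize}
\end{theorem}

When the leaves are points, (i) is the theorem of Donaldson, Uhlenbeck-Yau and Li-Yau \cite{don85,uy,ly}. When there is a single leaf and $L$ is a Laplace-Beltrami operator, it is the theorem of Corlette and Donaldson on harmonic metrics \cite{cor,don87}; related equations with a first order term were solved by L\"ubke and Loftin \cite{lub,lof}. For flows on $3$-manifolds the equation is of Bogomolny type. Correspondences for such monopoles on particular classes of $3$-manifolds, allowing Dirac singularities which we do not consider, are proved in \cite{ch,bhu,yos}. Theorem \ref{thmA} also covers foliations with no invariant transverse metric, for instance the suspension of an arbitrary automorphism of a compact complex manifold.

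We next return to basic metrics. Suppose that (a) holds. We say that $L$ is {\em adapted} to $\omega$ if it acts on local basic functions as $i\Lambda\partial\db$. Adapted Laplacians exist, and for them $K_h=i\Lambda F_h$ whenever $h$ is basic. A path $c$ in a leaf defines a parallel transport $T_c:E_{c(0)}\to E_{c(1)}$. We say that $E$ has {\em bounded holonomy} if $\sup_c|T_c|<\infty$ for one, and hence every, Hermitian metric on $E$.

\begin{theorem}[The basic correspondence]\label{thmB}
Let $(\cF,\omega)$ be a transversely Hermitian foliation of a compact connected manifold, not necessarily taut or oriented, and let $L$ be adapted to $\omega$. A transverse holomorphic vector bundle admits a basic Hermitian-Einstein metric if and only if it is polystable and has bounded holonomy. In that case all of its $L$-Einstein metrics are basic.
\end{theorem}

A basic metric makes every $T_c$ unitary, so (c) implies bounded holonomy, and Theorem \ref{thmB} contains the theorem of \cite{bh} (Remark \ref{rem:compare}). For flows the holonomy condition can be made numerical. If $\cF$ is an oriented flow of complex codimension $n\geq1$, we define the {\em weight} of $E$ by
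\[
w(E)=\int_X d_{\cF}\log\det H\wedge\omega^n ,
\]
where $H$ is the matrix of an arbitrary Hermitian metric in local basic holomorphic frames and $d_\cF$ is the leafwise differential.

\begin{theorem}[The correspondence for flows]\label{thmC}
In the setting of Theorem \ref{thmB}, suppose that $\cF$ is an oriented flow, taut or not, and that $\partial\db\omega^{n-1}=0$. A transverse holomorphic vector bundle admits a basic Hermitian-Einstein metric if and only if it is a direct sum of stable bundles of the same slope, each of weight zero.
\end{theorem}

On a Sasakian manifold there is a real one-parameter family of line bundles $\cO(c)$ whose weights take every real value once. This gives:

\begin{corollary}\label{corS}
Let $E$ be any stable transverse holomorphic vector bundle on a compact connected Sasakian manifold. There is exactly one $c\in\mathbb R$ for which $E\otimes\cO(c)$ admits a basic Hermitian-Einstein metric. If $\det E$ is trivial, then $c=0$.
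\end{corollary}

These statements are sharp in the following sense. Example \ref{ex} is a stable bundle with trivial determinant over a transversely Hermitian flow, whose holonomy grows linearly and which has no basic metric at all. Thus bounded holonomy cannot be replaced by polynomial growth in Theorem \ref{thmB}, and the Gauduchon condition cannot be dropped from Theorem \ref{thmC}.

The proof of Theorem \ref{thmA} uses the continuity method of Uhlenbeck and Yau \cite{uy}, combined with Simpson's construction of destabilising subsheaves \cite{sim} in the manner of Nie and Zhang \cite{nz}. The additional point is that the foliated problem can be posed as an elliptic equation on $X$ itself. No transversally elliptic theory or resolution of singularities is then needed. The invariance of the solution along the leaves is proved afterwards, by maximum principles.

The paper is organised as follows. In Section \ref{sec:geom} we define the mean curvature and the degree, and prove a Chern-Weil formula. Section \ref{sec:einstein} shows that $L$-Einstein bundles are polystable, and Section \ref{sec:hk} completes the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:basic}. Section \ref{sec:appl} contains Corollary \ref{corS}, the example, and the extension of the three theorems to Higgs bundles.

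\section{Transverse complex geometry without invariant metrics}\label{sec:geom}

\subsection{Compatible Laplacians}

Throughout, $X$ is compact, connected, of positive dimension and without boundary. Foliated charts have the form $W\times V$, with $W\subset\mathbb R^m$ and $V\subset\mathbb C^n$ balls and coordinates $(t,z)$. The sheaf of basic holomorphic functions, that is holomorphic functions of $z$ alone, is denoted by $\cO$. A transverse holomorphic vector bundle is one given by transition functions with entries in $\cO$. The vector fields $\partial_{t_i},\partial_{z_\alpha}$ span a globally defined subbundle $\cA\subset T_{\mathbb C}X$, the annihilator of the $d\bar z_\alpha$, and $\cA+\overline{\cA}=T_{\mathbb C}X$.

Write a compatible Laplacian in a foliated chart as
\begin{equation}\label{Llocal}
L=\tfrac12 g^{ab}\partial_a\partial_b+\beta ,
\end{equation}
where $g$ is a Riemannian metric on $X$ and $\beta$ is a real vector field on the chart. The conditions $Lz_\alpha=0$ and $L(z_\alpha z_{\alpha'})=0$ say that $\beta$ is tangent to the leaves and that $g$ induces a Hermitian metric on the normal bundle. Conversely, for any such $g$ and $\beta$ the operator \eqref{Llocal} annihilates $\cO$. By a partition of unity, every such $g$ therefore comes from a compatible Laplacian on $X$. If $\cF$ is transversely Hermitian, then $L$ is adapted to $\omega$ exactly when the induced metric on the normal bundle is $\omega$.

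Choose a local orthonormal frame $e_i$ of $T\cF$ and a local orthonormal frame $e'_\alpha,Je'_\alpha$ of $T\cF^\perp$. Let $\{Z_j\}$ be the frame of $\cA$ made up of the {\em leafwise members} $e_i/\sqrt2$ and the {\em horizontal members} $(e'_\alpha-iJe'_\alpha)/\sqrt2$. It is determined by $g$ up to a unitary change. Then
\begin{equation}\label{LZ}
L=\sum_j\bar Z_jZ_j+Y
\end{equation}
for a complex vector field $Y$. Since $L$ is real it annihilates the $\bar z_\alpha$, and so $Y$ is a section of $\cA$.

We use the following form of the Krein-Rutman theorem \cite{kr}: a real scalar elliptic operator of second order on a compact connected manifold has a strictly positive eigenfunction, with real eigenvalue. Applied to the adjoint of $L$, it gives a positive density $\nu$ with $L^*\nu=\lambda\nu$. Integrating and using $L1=0$ shows that $\lambda=0$. Since $L$ has index zero and its kernel consists of the constants, $\nu$ is unique once normalised to have mass one. Thus
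\begin{equation}\label{stokes}
\int_X Lu\,d\nu=0\qquad\text{for all }u\in C^\infty(X).
\end{equation}
This identity replaces the basic Stokes theorem. All $L^2$-norms are taken with respect to $\nu$.

\subsection{Mean curvature}

Let $E$ be a transverse holomorphic vector bundle of rank $r$ with a Hermitian metric $h$. In a basic holomorphic frame write $h(u,v)=v^\dagger Hu$. For a section $Z$ of $\cA$ put
\[
D''_{\bar Z}=\bar Z,\qquad D'_Z=Z+H^{-1}ZH .
\]
These partial connections do not depend on the frame, and
\begin{equation}\label{compat}
Zh(u,v)=h(D'_Zu,v)+h(u,D''_{\bar Z}v).
\end{equation}
We abbreviate $D'_j=D'_{Z_j}$, $D''_j=D''_{\bar Z_j}$ and $|D'u|^2=\sum_j|D'_ju|^2$, and similarly for $D''$. On $\End E$ the induced operators are derivations satisfying $(D'_jB)^*=D''_j(B^*)$, and we use the Hilbert-Schmidt norm.

\begin{definition}
The {\em mean curvature} of $h$ is
\begin{equation}\label{K}
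\begin{aligned}
K_h&=-\sum_j\bar Z_j(H^{-1}Z_jH)-H^{-1}YH\\
&=-H^{-1}LH+\sum_jH^{-1}(Z_jH)^\dagger H^{-1}(Z_jH).
\end{aligned}
\end{equation}
\end{definition}

For a basic holomorphic section $v$ we have $\sum_j D''_jD'_jv+D'_Yv=Lv-K_hv=-K_hv$. Together with \eqref{LZ} and \eqref{compat} this proves \eqref{bochner}. It follows that $K_h$ is a globally defined $h$-self-adjoint endomorphism. By the first line of \eqref{K}, it behaves like a curvature under duals, direct sums, tensor products and exterior powers. Also $\tr K_h=-L\log\det H$, so by \eqref{stokes} the number $\deg(E)=\int_X\tr K_h\,d\nu$ does not depend on $h$. If $L$ is adapted to $\omega$ and $h$ is basic, the second line of \eqref{K} gives $K_h=i\Lambda\db(H^{-1}\partial H)=i\Lambda F_h$.

Now let $h=h_0(f\cdot,\cdot)$ with $f=e^s$ and $s$ self-adjoint for $h_0$, and write $K_0=K_{h_0}$. With $D'$ taken with respect to $h_0$, equation \eqref{K} gives
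\begin{equation}\label{change}
K_h=K_0-\sum_jD''_j(f^{-1}D'_jf)-f^{-1}D'_Yf .
\end{equation}
At a given point choose an $h_0$-orthonormal eigenbasis of $s$, with eigenvalues $\lambda_a$. For an endomorphism $B$, let $B_{ba}$ be the entry taking the $a$-th basis vector to the $b$-th. Put $\Psi(x)=(e^x-1)/x$ and $\Psi(0)=1$, so that $\Psi>0$.

\begin{lemma}\label{lem:key}
We have
\[
\tfrac12L|s|^2=\tr\big((K_0-K_h)s\big)+Q(s),\qquad Q(s)=\sum_{j,a,b}\Psi(\lambda_b-\lambda_a)\,|(D''_js)_{ba}|^2 .
\]
\end{lemma}

\begin{proof}
The formula for the derivative of the exponential gives $(f^{-1}D'_Zf)_{ab}=\Psi(\lambda_b-\lambda_a)(D'_Zs)_{ab}$. Hence $\tr(sf^{-1}D'_Zf)=\frac12Z|s|^2$ and $\sum_j\tr(D''_js\,f^{-1}D'_jf)=Q(s)$. Multiply \eqref{change} by $s$, take the trace, and use the Leibniz rule and \eqref{LZ}.
\end{proof}

\subsection{Subsheaves and stability}

As in \cite{bh}, a transverse coherent sheaf is one which in foliated charts is pulled back from a coherent sheaf on $V$. A transverse coherent subsheaf $\cS\subset\cO(E)$ is {\em saturated} if the quotient is torsion-free. Let $\cS$ be saturated of rank $k$. By the local theory \cite[Chapter V]{kob}, $\cS$ is a subbundle outside a transverse analytic set $\Sigma$ of codimension at least $2$, the sheaf $\det\cS=(\wedge^k\cS)^{**}$ is a transverse holomorphic line bundle, and the natural map $\sigma:\det\cS\to\wedge^kE$ has no zeros outside $\Sigma$.

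\begin{definition}
We set $\deg(\cS)=\deg(\det\cS)$ and $\mu(\cS)=\deg(\cS)/k$. The bundle $E$ is {\em stable} (resp. {\em semistable}) if $\mu(\cS)<\mu(E)$ (resp. $\mu(\cS)\le\mu(E)$) for all saturated $\cS$ with $0<k<r$. It is {\em polystable} if it is a direct sum of stable bundles of equal slope.
\end{definition}

\begin{proposition}[Chern-Weil formula]\label{prop:cw}
Let $h$ be any Hermitian metric on $E$ and $\pi$ the orthogonal projection onto $\cS$ over $X\setminus\Sigma$. Then
\[
\deg(\cS)=\int_{X\setminus\Sigma}\big(\tr(\pi K_h)-|D''\pi|^2\big)\,d\nu .
\]
\end{proposition}

\begin{proof}
Give $\det\cS$ any metric and regard $\sigma$ as a basic holomorphic section of $\wedge^kE\otimes(\det\cS)^*$. Let $K$ be the mean curvature of this bundle and put $p=|\sigma|^2$. Outside $\Sigma$ we have $h(K\sigma,\sigma)=p\,(\tr(\pi K_h)-K_{\det\cS})$.

Since $\cS$ is preserved by $D''$, we have $(1-\pi)D''_j\pi=0$. Hence $(D''_j\pi)\pi=0$, and taking adjoints, $\pi D'_j\pi=0$. For a section $e$ of $\cS$ we have $(1-\pi)D'_je=(D'_j\pi)e$. Writing $\sigma$ as a multiple of the wedge product of an orthonormal frame of $\cS$, we see that the component of $D'\sigma$ orthogonal to $\sigma$ has squared norm $p|D'\pi|^2=p|D''\pi|^2$. So \eqref{bochner}, the chain rule and $Z_jp=h(D'_j\sigma,\sigma)$ give, for $\delta>0$,
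\begin{equation}\label{logreg}
L\log(p+\delta)=\frac{p^2|D''\pi|^2}{(p+\delta)^2}+\frac{\delta|D'\sigma|^2}{(p+\delta)^2}-\frac{h(K\sigma,\sigma)}{p+\delta}.
\end{equation}
Integrate against $\nu$ and let $\delta\to0$. The left side contributes zero. The first term on the right converges monotonically and the last converges boundedly. It remains to prove that the middle term tends to zero in $L^1$.

This is a local question, so regard $\sigma$ as a holomorphic vector-valued function on $V$, with squared Euclidean norm $p_0$. Up to a constant, the middle term is at most
\[
\frac{\delta|\partial\sigma|^2}{(p_0+\delta)^2}+\frac{\delta p_0}{(p_0+\delta)^2}.
\]
The second summand is bounded and tends to zero almost everywhere. For the first, apply \eqref{logreg} on $V$ with Euclidean metrics. It reads $\frac12\Delta\log(p_0+\delta)=A_\delta+B_\delta$, where $B_\delta$ is a constant multiple of the first summand and $A_\delta\ge0$ increases to the function $\frac12\Delta\log p_0$ outside $\Sigma$. The left side converges as a distribution to the positive measure $\frac12\Delta\log p_0$. This measure has no mass on $\Sigma$, because a closed positive $(1,1)$-current has no mass on an analytic set of codimension at least $2$ \cite[Chapter III, \S2]{dem}. Therefore $\int\chi B_\delta\to0$ for every test function $\chi\ge0$, as required.
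\end{proof}

\begin{remark}\label{rem:compare}
In the setting of \cite{bh}, $g$ is bundle-like with minimal leaves and $\omega$ is transverse Gauduchon. Take the adapted Laplacian $L=\frac12\Delta_g+b$ with $b$ orthogonal to the leaves. By minimality, $\Delta_g$ acts on basic functions as the transverse Laplace-Beltrami operator $\Delta_T$. Hence $b$ is the horizontal lift of the vector field $b_T=i\Lambda\partial\db-\frac12\Delta_T$. The Gauduchon condition says that $b_T$ is divergence-free, and by minimality again so is $b$. Thus $\nu$ is the normalised Riemannian volume. Comparing Proposition \ref{prop:cw} with \cite[Proposition 3.21]{bh} shows that, for bundles with a basic metric and their saturated subsheaves, our degree is $2\pi/((n-1)!\,\mathrm{Vol}(X))$ times the degree of \cite{bh}. The two notions of stability therefore agree.
\end{remark}

\section{$L$-Einstein metrics}\label{sec:einstein}

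\begin{lemma}\label{lem:scalar}
If $E$ is stable and $B$ is a basic holomorphic endomorphism which is self-adjoint for some metric, then $B$ is a constant multiple of the identity.
\end{lemma}

\begin{proof}
The real functions $\tr B^k$ are annihilated by $\overline\cA$, hence by $\cA$, so they are constant. Thus $B$ has constant eigenvalues, and its eigenbundles split $E$ holomorphically. The degree is additive, so a stable bundle has no non-trivial splitting.
\end{proof}

\begin{proposition}\label{prop:easy}
A bundle with an $L$-Einstein metric is an orthogonal direct sum of stable bundles of the same slope. The uniqueness statements of Theorem \ref{thmA}(i) and the ``if'' part of Theorem \ref{thmA}(ii) hold.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cw}, $\mu(\cS)\le\mu(E)+\sup_X|K_h-\mu(E)\Id|_h$ for every $h$. This gives the ``if'' part of (ii).

Suppose that $K_h=\mu(E)\Id$ and that $E$ is not stable. Then some proper non-zero saturated $\cS$ has $\mu(\cS)=\mu(E)$, and Proposition \ref{prop:cw} gives $D''\pi=0$ outside $\Sigma$. So $\pi$ is basic, holomorphic and bounded there, and it extends to $X$ by Riemann's extension theorem. It splits $E$ orthogonally into two transverse holomorphic bundles, each $L$-Einstein with the same constant. Induction on the rank proves the first assertion.

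If $h_0$ and $h=h_0(e^s\cdot,\cdot)$ are both $L$-Einstein, integrating Lemma \ref{lem:key} gives $Q(s)=0$, that is $D''s=0$. So $h$ is the pullback of $h_0$ by the basic holomorphic automorphism $e^{s/2}$. If $E$ is stable, then $s$ is a constant by Lemma \ref{lem:scalar}.
\end{proof}

We also need a compactness result. The use of rescaling for this purpose goes back to Donaldson \cite{don85}.

\begin{lemma}\label{lem:compact}
A family of smooth metrics $h$ with $C^{-1}h_0\le h\le Ch_0$ and $|K_h|\le C$ is bounded in $W^{2,p}$ for every $p<\infty$.
\end{lemma}

\begin{proof}
In a chart, \eqref{K} reads
\begin{equation}\label{semilinear}
LH=\sum_j(Z_jH)^\dagger H^{-1}(Z_jH)-HK_h .
\end{equation}
By the interior $L^p$ estimates it suffices to bound the first derivatives. Suppose instead that $R_i=\max_X|\nabla h_i|\to\infty$ for a fixed connection $\nabla$, the maximum being attained at $x_i\to x$. In a chart about $x$, the functions $y\mapsto H_i(x_i+y/R_i)$ are bounded, with bounded inverses and bounded gradients, and their gradients at $0$ are bounded away from zero. By \eqref{semilinear} they are locally bounded in $W^{2,p}$. A subsequence therefore converges in $C^1_{\rm loc}$ to a non-constant function $H$ on $\mathbb R^{\dim X}$, with $H$ and $H^{-1}$ bounded and
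\[
\Delta H=\sum_j(Z_jH)^\dagger H^{-1}(Z_jH).
\]
Here the $Z_j$ have constant coefficients, and $\Delta=\sum_j\bar Z_jZ_j$ is the Euclidean Laplacian in suitable linear coordinates. By elliptic regularity $H$ is smooth. We have $\Delta H\geq0$, and differentiating the inverse gives
\[
\Delta(H^{-1})=\sum_jH^{-1}(Z_jH)H^{-1}(Z_jH)^\dagger H^{-1}\ge0 .
\]

The averages of a bounded subharmonic function $u$ over the balls $B_R(0)$ tend to $\sup u$ as $R\to\infty$. Indeed, they differ by $o(1)$ from the averages over $B_R(y)$, which are at least $u(y)$. Applying this to $v^\dagger Hv$ for constant vectors $v$, we find that the averages of $H$ converge to a matrix $B$ with $H\le B$ everywhere. The averages of $|B-H|\le\tr(B-H)$ then tend to zero, so the averages of $H^{-1}$ tend to $B^{-1}$. The same argument now gives $H^{-1}\le B^{-1}$. Hence $H\equiv B$, a contradiction.
\end{proof}

\section{The general correspondence}\label{sec:hk}

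Put $\gamma=\mu(E)$. Following \cite{uy}, we consider for $0<\epsilon\le1$ the equation
\begin{equation}\label{eps}
K_h-\gamma\,\Id+\epsilon s=0,\qquad h=h_0(e^s\cdot,\cdot).
\end{equation}
To fix $h_0$, take any metric $h_1$ and set $s_1=\gamma\Id-K_{h_1}$ and $h_0=h_1(e^{-s_1}\cdot,\cdot)$. Then $h_1$ solves \eqref{eps} for $\epsilon=1$. Write $K^0=K_0-\gamma\Id$ and $C_0=\sup_X|K^0|$.

\subsection{The continuity method}

\begin{lemma}\label{lem:apriori}
Every solution of \eqref{eps} satisfies
\[
\epsilon\sup_X|s|\le C_0,\qquad \sup_X|s|\le C(1+\|s\|_{L^2}),\qquad\int_X\tr s\,d\nu=0,
\]
with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key},
\begin{equation}\label{epskey}
\tfrac12L|s|^2=\tr(K^0s)+\epsilon|s|^2+Q(s).
\end{equation}
Evaluating at a maximum of $|s|$ gives the first inequality. We also get $(L+C_0)(1+|s|^2)\ge0$, so the second follows from the local estimate of the supremum of a subsolution by its $L^1$-norm \cite[Theorem 9.20]{gt}. For the last statement, integrate the trace of \eqref{eps}.
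\end{proof}

\begin{proposition}\label{prop:eps}
Equation \eqref{eps} has a smooth solution $s_\epsilon$ for each $\epsilon\in(0,1]$. If $\|s_{\epsilon_i}\|_{L^2}$ is bounded for some sequence $\epsilon_i\to0$, then $E$ has an $L$-Einstein metric.
\end{proposition}

\begin{proof}
Consider a sequence of solutions with $\sup|s|$ bounded. Lemma \ref{lem:compact} bounds them in $C^{1,\alpha}$, and Schauder estimates for \eqref{semilinear} then bound all derivatives. So a subsequence converges smoothly. With Lemma \ref{lem:apriori}, this proves the second assertion. It also shows that the set of $\epsilon$ for which \eqref{eps} is solvable is closed in $(0,1]$. This set contains $1$, so it remains to show that it is open.

Both $K_h$ and $s$ are $h$-self-adjoint. Thus $h\mapsto h((K_h-\gamma+\epsilon s)\cdot,\cdot)$ is a smooth map from $C^{2,\alpha}$ metrics to $C^\alpha$ Hermitian forms. By \eqref{change} with base point $h$, its derivative at a solution, in the direction $h(\eta\cdot,\cdot)$, corresponds to the endomorphism
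\[
-\sum_jD''_jD'_j\eta-D'_Y\eta+\epsilon\dot s ,
\]
where $D'$ now refers to $h$. This operator is elliptic with scalar symbol, so it has index zero. Since $\dot f=f\eta$, we have $\dot s_{ab}=\eta_{ab}/\Psi(\lambda_b-\lambda_a)$ in an $h$-orthonormal eigenbasis of $s$. If $\eta$ is in the kernel, pairing with $\eta$ gives
\[
\tfrac12L|\eta|_h^2=|D'\eta|_h^2+\epsilon\sum_{a,b}\frac{|\eta_{ab}|^2}{\Psi(\lambda_b-\lambda_a)} ,
\]
and evaluating at a maximum of $|\eta|_h$ shows that $\eta=0$. The implicit function theorem and elliptic regularity finish the proof.
\end{proof}

\subsection{Weakly holomorphic subbundles}

We use the local regularity theorem of Uhlenbeck and Yau \cite[\S\S6--7]{uy} (see also \cite{pop}). It states that if $\Pi$ is a $W^{1,2}$ matrix function on a ball $V\subset\mathbb C^n$ with $\Pi=\Pi^\dagger=\Pi^2$ and $(1-\Pi)\db\Pi=0$, then $\Pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf of $\cO_V^r$.

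\begin{lemma}\label{lem:weak}
Let $\pi\in W^{1,2}(X,\End E)$ be an $h_0$-orthogonal projection with $(1-\pi)D''_j\pi=0$ for all $j$. Then $\pi$ is almost everywhere the projection onto a saturated transverse coherent subsheaf.
\end{lemma}

\begin{proof}
In a foliated chart with a basic holomorphic frame, let $\Pi$ be the projection onto the image of $\pi$ which is orthogonal for the Euclidean metric of $\mathbb C^r$. It is a smooth function of $(x,\pi(x))$, so it is locally of class $W^{1,2}$. From $\pi\Pi=\Pi$ and $\Pi\pi=\pi$ we get, for $\bar Z\in\overline\cA$,
\[
(1-\Pi)\bar Z\Pi=(1-\Pi)(\bar Z\pi)\Pi=(1-\Pi)(1-\pi)(\bar Z\pi)\Pi=0 .
\]
Take $\bar Z=\partial_{t_i}$. This field is real, so taking adjoints also gives $(\partial_{t_i}\Pi)(1-\Pi)=0$. Hence $\partial_{t_i}\Pi=\Pi(\partial_{t_i}\Pi)\Pi$, which vanishes because $\Pi^2=\Pi$. Thus $\Pi$ is a function of $z$ alone, and the theorem just quoted applies. The resulting subsheaf consists of the basic holomorphic sections $v$ with $\pi v=v$ almost everywhere. This description does not depend on the chart.
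\end{proof}

\subsection{Destabilising subsheaves}

\begin{proposition}\label{prop:destab}
Suppose that $\epsilon_i\to0$, that $\ell_i=\|s_{\epsilon_i}\|_{L^2}\to\infty$ and that $\epsilon_i\ell_i\to\kappa$. Then $E$ is not stable. If $\kappa>0$, then $E$ is not semistable.
\end{proposition}

\begin{proof}
Put $u_i=s_{\epsilon_i}/\ell_i$. By Lemma \ref{lem:apriori} the $u_i$ are uniformly bounded, with $\|u_i\|_{L^2}=1$ and $\int\tr u_i\,d\nu=0$. Let $\Psi_\ell(x)=\ell\Psi(\ell x)=(e^{\ell x}-1)/x$. This is increasing in $\ell$. As $\ell\to\infty$ it tends to $1/|x|$ for $x<0$ and to $+\infty$ for $x\ge0$. For a self-adjoint $u$ with eigenvalues $\lambda_a$, put
\[
Q_\ell(u)=\sum_{j,a,b}\Psi_\ell(\lambda_b-\lambda_a)|(D''_ju)_{ba}|^2=\big|\Psi_\ell(\mathrm{ad}\,u)^{1/2}D''u\big|^2 .
\]
Integrating \eqref{epskey} and dividing by $\ell_i$, we obtain
\begin{equation}\label{integrated}
\int_X\big(\tr(K^0u_i)+Q_{\ell_i}(u_i)\big)\,d\nu+\epsilon_i\ell_i=0 .
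\end{equation}
Since $\Psi_1$ has a positive lower bound on bounded sets, $D''u_i$ is bounded in $L^2$, and so is its adjoint $D'u_i$. As $\cA+\overline\cA=T_{\mathbb C}X$, the $u_i$ are bounded in $W^{1,2}$. Pass to a subsequence converging to some $u$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. Then $u$ is bounded, $\|u\|_{L^2}=1$ and $\int\tr u\,d\nu=0$.

For fixed $\ell$, the operators $\Psi_\ell(\mathrm{ad}\,u_i)^{1/2}$ converge boundedly almost everywhere, so their products with $D''u_i$ converge weakly in $L^2$. Therefore \eqref{integrated} gives $\int(\tr(K^0u)+Q_\ell(u))\,d\nu+\kappa\le0$. Now let $\ell\to\infty$. By monotone convergence,
\begin{equation}\label{triangular}
(D''_ju)_{ba}=0\quad\text{almost everywhere, whenever }\lambda_b\ge\lambda_a,
\end{equation}
and
\begin{equation}\label{limit}
\int_X\Big(\tr(K^0u)+\sum_j\sum_{\lambda_b<\lambda_a}\frac{|(D''_ju)_{ba}|^2}{\lambda_a-\lambda_b}\Big)d\nu+\kappa\le0 .
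\end{equation}

By \eqref{triangular}, $\bar Z_j\tr u^k=k\tr(u^{k-1}D''_ju)=0$. The real functions $\tr u^k$ are thus constant, and so are the distinct eigenvalues $\tau_1<\dots<\tau_q$ of $u$. Here $q\ge2$, since $u\neq0$ and its trace has mean zero. For $1\le k<q$, let $\pi_k$ be the projection onto the eigenspaces of $\tau_1,\dots,\tau_k$. It is a polynomial in $u$, so it lies in $W^{1,2}$. By \eqref{triangular},
\[
(D''_j\pi_k)_{ba}=\frac{(D''_ju)_{ba}}{\lambda_b-\lambda_a}\quad\text{if }\lambda_b\le\tau_k<\lambda_a,
\]
and all other entries vanish. In particular $(1-\pi_k)D''_j\pi_k=0$, and Lemma \ref{lem:weak} yields a saturated subsheaf $\cS_k$ with $0<\rk\cS_k<r$.

Put $c_k=\tau_{k+1}-\tau_k>0$. Then $u=\tau_q\Id-\sum_kc_k\pi_k$, and the double sum in \eqref{limit} equals $\sum_kc_k|D''\pi_k|^2$. Using $\int\tr K^0\,d\nu=0$ and Proposition \ref{prop:cw}, we can rewrite \eqref{limit} as
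\[
\sum_kc_k\,\rk(\cS_k)\big(\mu(\cS_k)-\mu(E)\big)\ge\kappa .
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:apriori}, $\epsilon\|s_\epsilon\|_{L^2}$ is bounded. If $E$ is stable, Proposition \ref{prop:destab} shows that $\|s_\epsilon\|_{L^2}$ stays bounded as $\epsilon\to0$, so Proposition \ref{prop:eps} gives an $L$-Einstein metric. For polystable $E$ we take the direct sum of such metrics. If $E$ is semistable, Proposition \ref{prop:destab} shows that $\epsilon\|s_\epsilon\|_{L^2}\to0$. Then $\sup|K_h-\gamma\Id|_h=\epsilon\sup|s_\epsilon|\to0$ by Lemma \ref{lem:apriori}. The remaining assertions are in Proposition \ref{prop:easy}.
\end{proof}

\section{Basic Hermitian-Einstein metrics}\label{sec:basic}

In this section $(\cF,\omega)$ is transversely Hermitian and $L$ is adapted to $\omega$, so the metric $g$ is bundle-like. A basic metric is Hermitian-Einstein if and only if it is $L$-Einstein.

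\subsection{Bounded holonomy}

We compare an $L$-Einstein metric at the two ends of a leafwise path by doubling the leaf variables, as in the coupling method for diffusions.

\begin{lemma}\label{lem:coupling}
Let $B\subset\mathbb C^n$ be a ball with a Hermitian metric $\omega$. For $i=1,2$, let $L_i$ be a Laplacian on $W_i\times B$ adapted to $\omega$, and let $H_i$ be a metric on the trivial bundle over $W_i\times B$. There is a compatible Laplacian $\widehat L$ on $W_1\times W_2\times B$, independent of the $H_i$, such that the mean curvature of the pullback of $H_i$ is the pullback of the mean curvature of $H_i$.
\end{lemma}

\begin{proof}
The two normal metrics agree. So we can choose the horizontal members of the two frames $\{Z_j\}$ in the form $\zeta_\alpha+Y^i_\alpha$, where $\zeta_\alpha$ is a common frame of $T^{1,0}B$ and $Y^i_\alpha$ is tangent to $W_i$. On $W_1\times W_2\times B$, consider the leafwise members of both frames together with the fields $\zeta_\alpha+Y^1_\alpha+Y^2_\alpha$. They form the frame $\{\widehat Z_j\}$ associated to a unique Riemannian metric $\widehat g$. Let $\beta_i$ be the first order part of $L_i$ in \eqref{Llocal}, and put $\widehat L=\frac12\widehat g^{ab}\partial_a\partial_b+\beta_1+\beta_2$.

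Under the projection to $W_i\times B$, the $\widehat Z_j$ map to the members of the $i$-th frame or to zero. Hence $\widehat L$ acts as $L_i$ on functions pulled back from $W_i\times B$. The claim follows from the second line of \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A bundle with a basic Hermitian-Einstein metric is polystable by Theorem \ref{thmA}, and its holonomy is unitary. For the converse, by Theorem \ref{thmA} it suffices to show that an $L$-Einstein metric $h$ on a bundle with bounded holonomy is basic.

Let $M=\sup_c|T_c|_h^2<\infty$. Let $\Omega$ be the set of $x\in X$ for which there are leafwise paths $c_k$ with $c_k(0)\to x$ and $|T_{c_k}|^2\to M$. It is closed and non-empty. We show that each $x\in\Omega$ has a neighbourhood which lies in $\Omega$ and on which $h$ is basic. Since $X$ is connected, this proves the theorem.

Passing to a subsequence, assume that $c_k(1)\to y$. Choose foliated charts $W_1\times V_1$ about $x$ and $W_2\times V_2$ about $y$, with basic holomorphic frames in which the matrices $H_1,H_2$ of $h$ and their inverses are bounded. We use a standard property of bundle-like metrics on compact manifolds \cite{rei}, \cite[Chapter 3]{mol}. If $v(\tau)$ is a normal field along a leafwise path $c$ which is parallel for the Bott connection, then $|v|$ is constant and $\exp_{c(\tau)}v(\tau)$ is again a leafwise path. Consequently the holonomy of every leafwise path is defined on a transverse disc whose radius does not depend on the path.

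It follows that there is a ball $B\subset V_1$ about $z(x)$ on which, for large $k$, the holonomy of $c_k$ is a holomorphic local isometry $\phi_k$ with values in a fixed compact subset of $V_2$. Transport along the displaced paths gives a map $G_k:B\to GL(r,\mathbb C)$. It is holomorphic, being locally a product of transition functions of $E$. Transport within a plaque is trivial in our frames. So for all $(t_1,t_2,z)\in W_1\times W_2\times B$, the matrix $G_k(z)$ is the transport along some leafwise path from $(t_1,z)$ to $(t_2,\phi_k(z))$.

Applying the holonomy bound to these paths and their reverses, we see that $G_k$ and $G_k^{-1}$ are uniformly bounded. By Montel's theorem we may assume that $\phi_k\to\phi$ and $G_k\to G$ locally uniformly. Here $\phi$ is a holomorphic local isometry, and $G$ is holomorphic and invertible. Pull back $L$ and $H_2$ from the second chart to $W_2\times B$ by $\phi$, and apply Lemma \ref{lem:coupling}. Then $G$ is a basic holomorphic section of $\Hom((\mathbb C^r,H_1),(\mathbb C^r,H_2))$ over $W_1\times W_2\times B$. This bundle has mean curvature $\gamma-\gamma=0$, so \eqref{bochner} gives
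\[
\widehat L|G|^2=|D'G|^2\geq0 .
\]
By construction $|G|^2\le M$, with equality at the interior point $(t_1(x),t_2(y),z(x))$. The strong maximum principle gives $|G|^2\equiv M$ and $D'G=0$. The first identity shows that $W_1\times B\subset\Omega$. The second, evaluated on a coordinate field $\partial$ of $W_1$, reads $GH_1^{-1}\partial H_1=0$. As $G$ is invertible, $H_1$ is independent of $t_1$ on $W_1\times B$.
\end{proof}

In particular, for bundles with bounded holonomy, polystability depends only on $\omega$ and not on the adapted Laplacian.

\subsection{Flows}

Now let $\cF$ be an oriented flow. The leafwise $1$-form $d_\cF\log\det H$ is globally defined, and its product with $\omega^n$ is a top degree form on $X$. Changing the metric adds a term $d(u\,\omega^n)$, so the weight $w(E)$ is well defined. It vanishes if $E$ has a basic metric.

\begin{proposition}\label{prop:flow}
Suppose that $\partial\db\omega^{n-1}=0$. There is a vector field $\xi$, positively tangent to the leaves, such that for every $L$-Einstein metric on any $E$ the self-adjoint endomorphism $\Phi=H^{-1}\xi H$ is basic holomorphic.
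\end{proposition}

\begin{proof}
Since $L$ is adapted, in a foliated chart we can take $Z_j=\zeta_j+a_j\partial_t$ and $Y=\zeta+a\partial_t$, where $\zeta_j$ and $\zeta$ are $(1,0)$-fields on $V$ independent of $t$. For the leafwise member $\zeta_j=0$. Denote $t$-derivatives by dots. Then $\partial_tZ_j=(Z_j+\dot a_j)\partial_t$ as operators, and similarly for $\bar Z_j$ and $Y$. So $\partial_tL=L'\partial_t$, where
\begin{equation}\label{Lprime}
L'=\sum_j(\bar Z_j+\dot{\bar a}_j)(Z_j+\dot a_j)+Y+\dot a .
\end{equation}
Every leafwise $1$-form is locally of the form $d_\cF u$. Hence the rule $L'd_\cF u=d_\cF Lu$ defines a global real elliptic operator on the oriented line bundle $T^*\cF$, given by \eqref{Lprime} in charts.

We claim that $\int_XL'\varphi\wedge\omega^n=0$ for every leafwise $1$-form $\varphi$. We may assume that $\varphi$ is compactly supported in a chart. Write $\varphi=d_\cF u$ there, with $u=0$ near the initial end of the plaques. Near the other end, $u$ is a compactly supported function $v(z)$. Integrating along the plaques gives
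\[
\int_XL'\varphi\wedge\omega^n=\int_V(i\Lambda\partial\db v)\,\omega^n=n\int_Vi\partial\db v\wedge\omega^{n-1}=0 .
\]
By the Krein-Rutman theorem, $L'$ has a positive eigenform $\varphi$, and by the claim its eigenvalue is zero. Define $\xi$ by $\varphi(\xi)=1$, and from now on use charts in which $\partial_t=\xi$. Trivialising $T^*\cF$ by $\varphi$, we regard $L'$ as a real elliptic operator on functions on $X$, with $L'1=0$.

Let $h$ be $L$-Einstein. Direct differentiation gives $\partial_t(H^{-1}Z_jH)=(D'_j+\dot a_j)\Phi$, and likewise for $Y$. Differentiating the first line of \eqref{K} in $t$, we get
\[
\sum_j(D''_j+\dot{\bar a}_j)(D'_j+\dot a_j)\Phi+(D'_Y+\dot a)\Phi=0 .
\]
When this is expanded, the coefficient of the undifferentiated $\Phi$ is $L'1=0$. Multiplying by $\Phi$ and taking the trace, we therefore obtain
\[
\tfrac12L'|\Phi|^2=|D'\Phi|^2 .
\]
By the strong maximum principle $|\Phi|$ is constant and $D'\Phi=0$. Taking adjoints gives $D''\Phi=0$.
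\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $E$ has a basic Hermitian-Einstein metric, Proposition \ref{prop:easy} splits it into stable bundles of the same slope. Each inherits a basic metric and so has weight zero. Conversely, let $E$ be stable of weight zero, with $L$-Einstein metric $h$. By Proposition \ref{prop:flow} and Lemma \ref{lem:scalar}, $\Phi=c\,\Id$ for a constant $c$. Then $0=w(E)=rc\int_X\varphi\wedge\omega^n$. So $\Phi=0$ and $h$ is basic. The general case follows by taking direct sums.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Sasakian manifolds}

Let $X$ be Sasakian with contact form $\eta$ and transverse K\"ahler form $\omega=d\eta$. Locally $\eta=dt+\alpha$, where $\alpha$ is basic and $d\alpha$ has type $(1,1)$. Thus $\alpha^{0,1}=\db v$ for a local basic function $v$, and $d(t+v)$ agrees with $\eta$ on $\overline\cA$. For $c\in\mathbb R$, let $\cO(c)$ be the trivial smooth line bundle with the functions $e^{-c(t+v)}$ as basic holomorphic frames. Equivalently, $D''=(d+c\eta)|_{\overline\cA}$. Line bundles of this kind appear in \cite{bk2}.

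\begin{proof}[Proof of Corollary \ref{corS}]
Using the constant metric on $\cO(c)$ we find $w(\cO(c))=-2c\int_X\eta\wedge\omega^n$. Hence $w(E\otimes\cO(c))=w(E)+r\,w(\cO(c))$ vanishes for exactly one $c$, and this is $c=0$ if $\det E$ is trivial. Tensoring with a line bundle preserves stability, so Theorem \ref{thmC} applies.
\end{proof}

\subsection{A stable bundle with linear holonomy growth}

The following flow is a variant of Carri\`ere's non-taut flows on hyperbolic torus bundles \cite{car}.

\begin{example}\label{ex}
The polynomial $x^2(x-2)(x-4)+1$ has real roots $\alpha_1\in(2,3)$ and $\alpha_2\in(3,4)$, and a pair of non-real roots $\beta,\bar\beta$. Its companion matrix $A\in SL(4,\mathbb Z)$ acts on $\mathbb R^4\cong\mathbb R\times\mathbb C\times\mathbb R$ by $(x,w,t)\mapsto(\alpha_1x,\beta w,\alpha_2t)$. Let $\widetilde X$ be the set of $(z,w,t)$ with $z=x+iy$ and $y>0$. Let $\Gamma$ be generated by the lattice translations and the map $(z,w,t)\mapsto(\alpha_1z,\beta w,\alpha_2t)$. Then $X=\widetilde X/\Gamma$ is the mapping torus of $A$ on $T^4$, and the $t$-lines define an oriented flow of complex codimension $2$.

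Define $a>0$ by $\alpha_1^a=\alpha_2$. Since $\alpha_1\alpha_2|\beta|^2=1$, the metric and operator
\[
g=y^{-2}|dz|^2+y^{1+a}|dw|^2+y^{-2a}dt^2,\qquad
L=\tfrac12\big(y^2\Delta_z+y^{-1-a}\Delta_w+y^{2a}\partial_t^2\big)
\]
are $\Gamma$-invariant. The flow is transversely Hermitian and $L$ is adapted.

Send a translation with $t$-component $t_0$ to $\left(\begin{smallmatrix}1&t_0\\0&1\end{smallmatrix}\right)$, and the remaining generator to $\mathrm{diag}(\alpha_2^{1/2},\alpha_2^{-1/2})$. This is a representation $\Gamma\to SL(2,\mathbb R)$. The associated flat bundle $E$ is transverse holomorphic, with trivial determinant. Put $v=a^{-1/2}y^a$. The matrix
\[
H=N^\dagger\begin{pmatrix}v^{-1}&0\\0&v\end{pmatrix}N,\qquad N=\begin{pmatrix}1&-t\\0&1\end{pmatrix},
\]
defines a metric $h$ on $E$. With $\Phi=H^{-1}\partial_tH$ and $P=N^{-1}\mathrm{diag}(1,-1)N$, we compute
\[
H^{-1}\partial_yH=-\frac ayP,\qquad
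\Phi=-N^{-1}\begin{pmatrix}0&1\\v^{-2}&0\end{pmatrix}N,\qquad\partial_t\Phi=-v^{-2}P .
\]
Therefore
\[
-2K_h=y^2\partial_y(H^{-1}\partial_yH)+y^{2a}\partial_t\Phi=aP-aP=0,
\]
and $h$ is $L$-Einstein. If $E$ were not stable, Proposition \ref{prop:easy} would split it orthogonally into transverse holomorphic line bundles. Then $\Phi$ and $\partial_t\Phi$ would both be diagonal in a frame independent of $t$. They do not commute, so $E$ is stable.

In orthonormal frames, the transport from $t_0$ to $t_1$ along a leaf is the unipotent matrix with off-diagonal entry $(t_0-t_1)/v$. For a leaf segment $c$ of length $\ell$ this gives
\[
|T_c|^2=2+a\ell^2 .
\]
So $E$ is stable and of weight zero, its holonomy grows linearly, and it has no basic Hermitian metric.
\end{example}

\subsection{Higgs bundles}

Let $\theta$ be a basic holomorphic $1$-form with values in $\End E$. Put $\theta_j=\theta(Z_j)$ and
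\[
K_{h,\theta}=K_h+\sum_j[\theta_j,\theta_j^*].
\]
For basic $h$ and adapted $L$ this equals $i\Lambda(F_h+[\theta,\theta^*])$. Stability of $(E,\theta)$ is tested on $\theta$-invariant saturated subsheaves, and direct sums and automorphisms are required to respect $\theta$.

\begin{theorem}
Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} hold for pairs $(E,\theta)$, with $K_{h,\theta}$ in place of $K_h$.
\end{theorem}

\begin{proof}
We use Simpson's device \cite{sim} of absorbing $\theta$ into $D''$. For each $j$ add an index $j'$, with
\[
Z_{j'}=0,\qquad D''_{j'}=\theta_j,\qquad D'_{j'}=-\theta_j^*,
\]
acting on $\End E$ by commutators. Identity \eqref{compat} holds for the new indices. The $h$-adjoint of $\theta_j$ is $f^{-1}\theta_j^*f$, where $\theta_j^*$ is its $h_0$-adjoint, so \eqref{change} holds for $K_{h,\theta}$. Hence so does Lemma \ref{lem:key}. Formula \eqref{bochner} holds for sections annihilated by $\theta$. If $\cS$ is $\theta$-invariant, then $\tr(\pi[\theta_j,\theta_j^*])=|[\theta_j,\pi]|^2$, so Proposition \ref{prop:cw} holds with the enlarged $K$ and $D''$. Lemma \ref{lem:compact} still applies, because $K_{h,\theta}-K_h$ is bounded when $h$ and $h^{-1}$ are. Finally, the equation $(1-\pi)D''_{j'}\pi=0$ says that the image of $\pi$ is $\theta$-invariant, and $D''_{j'}B=0$ says that $B$ commutes with $\theta$. With these facts, Sections \ref{sec:einstein} and \ref{sec:hk} apply as written.

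In Lemma \ref{lem:coupling} the Higgs terms pull back as well, since they depend only on the common frame $\zeta_\alpha$. In the proof of Theorem \ref{thmB} each $G_k$ intertwines $\theta$ with $\phi_k^*\theta$. So the limit $G$ is annihilated by the Higgs field of the $\Hom$ bundle, and \eqref{bochner} applies to it. In Proposition \ref{prop:flow} the $\theta_j=\theta(\zeta_j)$ are independent of $t$, and
\[
\partial_t[\theta_j,\theta_j^*]=[\theta_j,[\theta_j^*,\Phi]]=-D''_{j'}D'_{j'}\Phi .
\]
The equation for $\Phi$ thus holds with the enlarged set of indices and $a_{j'}=0$, and the proof concludes as before.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bh}D. Baraglia, P. Hekmati, A foliated Hitchin-Kobayashi correspondence, {\em Adv. Math.} {\bf 408} (2022), 108661; arXiv:1802.09699.
\bibitem{bhu}I. Biswas, J. Hurtubise, Monopoles on Sasakian three-folds, {\em Comm. Math. Phys.} {\bf 339} (2015).
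\bibitem{bk1}I. Biswas, H. Kasuya, Higgs bundles and flat connections over compact Sasakian manifolds, arXiv:1905.06178.
\bibitem{bk2}I. Biswas, H. Kasuya, Higgs bundles and flat connections over compact Sasakian manifolds, II: quasi-regular bundles, arXiv:2110.10644.
\bibitem{bs}I. Biswas, G. Schumacher, Vector bundles on Sasakian manifolds, {\em Adv. Theor. Math. Phys.} {\bf 14} (2010), 541-561.
\bibitem{car}Y. Carri\`ere, Flots riemanniens, {\em Ast\'erisque} {\bf 116} (1984), 31-52.
\bibitem{ch}B. Charbonneau, J. Hurtubise, Singular Hermitian-Einstein monopoles on the product of a circle and a Riemann surface, {\em Int. Math. Res. Not.} (2011), 175-216.
\bibitem{cor}K. Corlette, Flat $G$-bundles with canonical metrics, {\em J. Diff. Geom.} {\bf 28} (1988), 361-382.
\bibitem{dem}J.-P. Demailly, Complex analytic and differential geometry, online book, 2012.
\bibitem{don85}S. K. Donaldson, Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles, {\em Proc. London Math. Soc.} {\bf 50} (1985), 1-26.
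\bibitem{don87}S. K. Donaldson, Twisted harmonic maps and the self-duality equations, {\em Proc. London Math. Soc.} {\bf 55} (1987), 127-131.
\bibitem{gt}D. Gilbarg, N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, 1983.
\bibitem{gko}L. H. S. Gomes, H. Kasuya, T. Ono, Kobayashi-Hitchin correspondence on equivariant and basic bundles, arXiv:2611.18283.
\bibitem{hada}Y. Hada, On the slope stability of vector bundles on Sasakian manifolds, arXiv:2611.24183.
\bibitem{kob}S. Kobayashi, Differential geometry of complex vector bundles, Princeton University Press, 1987.
\bibitem{kr}M. G. Krein, M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, {\em Uspekhi Mat. Nauk} {\bf 3} (1948), 3-95.
\bibitem{ly}J. Li, S.-T. Yau, Hermitian-Yang-Mills connection on non-K\"ahler manifolds, in: Mathematical aspects of string theory, World Scientific, 1987, 560-573.
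\bibitem{lof}J. Loftin, Affine Hermitian-Einstein metrics, arXiv:0711.0977.
\bibitem{lub}M. L\"ubke, Flat connections, Higgs operators, and Einstein metrics on compact Hermitian manifolds, arXiv:math/9908035.
\bibitem{mol}P. Molino, Riemannian foliations, Progress in Mathematics 73, Birkh\"auser, 1988.
\bibitem{nz}Y. Nie, X. Zhang, Semistable Higgs bundles over compact Gauduchon manifolds, {\em J. Geom. Anal.} {\bf 28} (2018).
\bibitem{pop}D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, {\em Math. Z.} {\bf 250} (2005), 855-872.
\bibitem{rei}B. L. Reinhart, Foliated manifolds with bundle-like metrics, {\em Ann. of Math.} {\bf 69} (1959), 119-132.
\bibitem{sim}C. T. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization, {\em J. Amer. Math. Soc.} {\bf 1} (1988), 867-918.
\bibitem{uy}K. Uhlenbeck, S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, {\em Comm. Pure Appl. Math.} {\bf 39} (1986), S257-S293.
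\bibitem{wz}D. Wu, X. Zhang, Higgs bundles over foliation manifolds, {\em Sci. China Math.} {\bf 64} (2021).
\bibitem{yos}M. Yoshino, A Kobayashi-Hitchin correspondence between Dirac-type singular mini-holomorphic bundles and HE-monopoles, arXiv:1902.09995.
\end{thebibliography}

\end{document}
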